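\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\allowdisplaybreaks

\title{$C^\infty$ smoothing fails for the Landau equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to the inhomogeneous Landau equation with soft potentials are known to become smooth if they decay faster than every power of the velocity. We show that no finite order of decay suffices. For every soft potential we construct classical solutions that stay close to a Maxwellian and are not $C^\infty$ near any point of space-time, already at bounded velocities. For very soft potentials we determine, up to an additive constant, how many derivatives a given decay produces. In the Coulomb case, decay of order $k$ controls $\partial_t^j\partial_x^\alpha f$ if $5j+3|\alpha|\le 2k-14$, and in general does not if $5j+3|\alpha|>2k+14$.
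\end{abstract}

\maketitle

\section{Introduction}

In this article we show that \textit{$C^\infty$ smoothing fails}, under every finite rate of polynomial decay in $v$, for the Landau equation
\begin{align}
\label{eq:Landau}
\partial_t f+v\cdot\nabla_x f=Q(f,f)\quad\text{in }(0,T)\times\R^3\times\R^3 .
\end{align}
The collision operator is
\begin{align*}
Q(g,f)=\nabla_v\cdot\big(a[g]\nabla_v f-b[g]f\big)=a[g]:\nabla_v^2f+c[g]f,
\end{align*}
where $a[g],b[g],c[g]$ are the convolutions in $v$ of $g$ with
\begin{align*}
a(z)=|z|^{\gamma}(|z|^2I-z\otimes z),\qquad b(z)=-2|z|^\gamma z,\qquad c=-\dv b .
\end{align*}
We consider soft potentials, $\gamma\in[-3,0)$. Thus $c(z)=2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $c=8\pi\delta_0$ in the Coulomb case $\gamma=-3$. We write $\vv=(1+|v|^2)^{1/2}$ and
\begin{align*}
\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \|h\|_k=\sup\vv^k|h|,\qquad \beta_\gamma=\min\{-\gamma/2,\,-\gamma-1\},
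\end{align*}
with the supremum taken over all variables. Note that $\beta_\gamma>-1$, and that $\beta_\gamma>0$ if and only if $\gamma<-1$. Throughout, $k_0=k_0(\gamma)\ge8$ is the constant from Proposition \ref{prop:known}.

\begin{theorem}
\label{thm:counterexample}
Let $\gamma\in[-3,0)$, $k\ge k_0$, and $\eps,T>0$. There is a solution $f\ge0$ to \eqref{eq:Landau}, continuous up to $t=0$ and classical for $t>0$, with a $C^\infty$ initial datum and $\|f-\mu\|_k\le\eps$, such that the following holds for every nonempty open set $U\subset(0,T)\times\R^3$.
\begin{itemize}
\item[(i)] $\partial_t^jf\notin L^1(U\times B_1)$ whenever $(1+\beta_\gamma)j>k+7$.
\item[(ii)] If $\gamma<-1$, then $f$ is $2\pi$-periodic in $x$, and $\partial_t^j\partial_{x_1}^nf\notin L^1(U\times B_1)$ whenever
\begin{align*}
(1+\beta_\gamma)j+\beta_\gamma n>k+7 .
\end{align*}
\end{itemize}
\end{theorem}

Derivatives are understood as distributions. For small $\eps$ these solutions have no vacuum, and their mass, energy and entropy densities are bounded. Hence the loss of smoothness is caused by the tail in $v$ alone.

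For $\gamma\le-2$ we have $\beta_\gamma=|\gamma|/2$, and our second result shows that the count in (ii) is optimal up to the additive constant. We call a solution \textit{regular} if it is nonnegative, periodic in $x$, smooth on $[0,T]\times\R^3\times\R^3$, and each of its derivatives has finite norm $\|\cdot\|_n$ for every $n$. We put $\T^3=\R^3/2\pi\Z^3$.

\begin{theorem}
\label{thm:sharp}
Let $\gamma\in[-3,-2]$ and $k\ge k_0$. Let $f$ be a regular solution on $[0,T]\times\T^3\times\R^3$ with $\|f\|_k\le M$ and $\int f\d v\ge m_0>0$. If
\begin{align*}
(1+\beta_\gamma)j+\beta_\gamma|\alpha|\le k-7,
\end{align*}
then for every compact interval $J\subset(0,T)$
\begin{align*}
\big\|\vv^4\partial_t^j\partial_x^\alpha f\big\|_{L^2(J\times\T^3\times\R^3)}\le C(\gamma,k,M,m_0,J,T).
\end{align*}
\end{theorem}

The constant does not depend on the qualitative regularity of $f$. The estimate therefore passes to limits of regular solutions, such as the solution in Theorem \ref{thm:counterexample}. For Coulomb interactions, a derivative in $x$ thus costs exactly $3/2$ powers of decay, and a derivative in $t$ exactly $5/2$.

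Two questions are not answered here. For $-1\le\gamma<0$ our example is not periodic and is only shown to be singular in $t$; we do not decide whether periodic solutions are smooth in that range. For $\gamma>-2$ we do not know whether the count in Theorem \ref{thm:counterexample} is optimal.

\subsection{Background on smoothing for the Landau equation}

Chen, Desvillettes and He \cite{CDH09} proved that classical solutions without vacuum are smooth if a few derivatives are controlled with all polynomial weights. After the H\"older estimate of \cite{GIMV19} and the upper bounds of \cite{CSS18}, Henderson and Snelson \cite{HS20} obtained $C^\infty$ estimates from macroscopic bounds and Gaussian decay (together with further bounds when $\gamma\le-2$). Henderson, Snelson and Tarfulea \cite{HST19,HST20} allowed vacuum and polynomial tails. In \cite{HST20}, each derivative is controlled by some finite rate of decay, and $C^\infty$ regularity requires all rates. For hard potentials, decay is generated by the equation \cite{Sne20}, but this does not happen for soft potentials.

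The non-cutoff Boltzmann equation presents the same difficulty. The estimates of Imbert and Silvestre \cite{IS22} assume rapid decay of the initial datum when $\gamma\le0$, because every step of the bootstrap uses up moments. He and Ji \cite[Conjecture 1.1]{HJ23} state the conjecture that, under macroscopic bounds, solutions on the torus become $C^\infty$ in $(x,v)$ even if they decay only polynomially.

To our knowledge the corresponding question for \eqref{eq:Landau} was open. Theorem \ref{thm:counterexample}(ii) gives a negative answer for $\gamma<-1$, including the Coulomb case. Part (i) shows that rapid decay cannot be replaced by any finite rate in the whole-space $C^\infty$ result of \cite{HST20}, for any soft potential.

\subsection{Background on finite smoothing effects}

The closest earlier results concern quantities that involve arbitrarily large velocities. For the Boltzmann equation with $\gamma+2s<0$, He and Ji \cite{HJ23} showed that suitable rough data with polynomial tails lead to solutions whose high Sobolev norms on $\T^3\times\R^3$ are infinite. They deduced that the Leibniz rule for the collision operator can fail and that certain velocity averages can be discontinuous. The balance between frequency and speed that gives the exponent $|\gamma|/2$ is of the kind identified in their work.

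Infinite global norms do not by themselves prevent smoothness. For the homogeneous Landau--Coulomb equation, He, Ji and Luo \cite{HJL24} proved that solutions with polynomial tails are $C^\infty$ in $v$, although they need not belong to $H^\infty$. Theorem \ref{thm:counterexample} shows that in the inhomogeneous equation the roughness of the tail does reach bounded velocities.

\subsection{Strategy of proof}

We add to a regular solution a faint beam of particles with speed $R$, whose density is modulated in $x_1$ with frequency $\lambda$. Collisions smear out the modulation at the rate $\lambda^2R^\gamma+\lambda R^{\gamma+1}$, which is small if $\lambda\ll R^{\beta_\gamma}$. A slow particle sees the beam through the coefficient $a[f]$, as a source term of polynomial size that oscillates in time with frequency $\lambda R$. Mass at distant velocities is also converted into a source term in \cite{KW24}, for the fractional Kolmogorov equation.

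Fix $k\ge8$, $T>0$ and $\beta\in(-1,\beta_\gamma)$, and set
\begin{align*}
\delta=\min\{-\gamma-2\beta,\ -\gamma-1-\beta,\ -\gamma\}>0 .
\end{align*}
For large $R$ let $\lambda\in2^{\Z}$ satisfy $R^\beta/2<\lambda\le R^\beta$, and define
\begin{align*}
y=\Big(T\lambda(v_1-R),\ \sqrt{\lambda/R}\,v_2,\ \sqrt{\lambda/R}\,v_3\Big),\qquad \eta=R^{-k-1},\qquad S=R^{\gamma+2-k}\lambda^{-2}.
\end{align*}
With a fixed function $0\le\Gamma\in C_c^\infty(B_1)$, $\Gamma\not\equiv0$, the beam is
\begin{align}
\label{eq:beam}
g(t,x,v)=\eta\,\big(1+\cos(\lambda(x_1-tv_1))\big)\,\Gamma(y).
\end{align}
It solves $\cT g=0$, where $\cT=\partial_t+v\cdot\nabla_x$.

Let $\Delta_\perp=\partial_{v_2}^2+\partial_{v_3}^2$, and fix $\varphi\in C_c^\infty(B_1)$ with $\int\mu\,\Delta_\perp\varphi\d v=-2$. Choose $\eps_0\in(0,1)$ so small that
\begin{align}
\label{eq:eps0}
\|h-\mu\|_8\le\eps_0\quad\text{implies}\quad\int h\,\Delta_\perp\varphi\d v\le-1\quad\text{and}\quad\int h\d v\ge\tfrac12 .
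\end{align}
An initial datum is \textit{admissible} if it equals $\mu$ plus a smooth nonnegative function that has compact support in $v$ and is $2^l\pi$-periodic in $x$ for some integer $l\ge1$.

In the next two lemmas, $\bar f$ is a regular solution on $[0,T]$ with an admissible initial datum and $\|\bar f-\mu\|_k\le\eps_0$. The first lemma says that the beam survives, and the second that it is felt at bounded velocities.

\begin{lemma}
\label{lemma:beam}
For all large $R$ there is a regular solution $f$ on $[0,T]$ with $f(0)=\bar f(0)+g(0)$. With $C$ independent of $R$, it satisfies
\begin{align}
\label{eq:barrier-bound}
|f-\bar f-g|\le C\big(R^{-\delta}\eta\,\1_{\{|y|\le2\}}+S\vv^{-k}\big).
\end{align}
In particular, $\|f-\bar f\|_k\le C/R$.
\end{lemma}

\begin{lemma}
\label{lemma:response}
Let $0\le\chi\in C_c^\infty((0,T)\times\R^3)$, $\chi\not\equiv0$, and put
\begin{align*}
E=e^{i\lambda(x_1-Rt)},\qquad \chi_R=\Big(i\Big(\frac{v_1}{R}-1\Big)\chi+\frac{\cT\chi}{\lambda R}\Big)\varphi .
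\end{align*}
For all large $R$, the solution $f$ from Lemma \ref{lemma:beam} satisfies
\begin{align*}
\Big|\iiint fE\chi_R\d v\d x\d t\Big|\ge R^{-k-7}.
\end{align*}
\end{lemma}

The counterexample is obtained by superposing infinitely many beams.

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
We may assume $\eps\le\eps_0$. Choose functions $\chi^1,\chi^2,\dots$ as in Lemma \ref{lemma:response} such that every term of the sequence is repeated infinitely often, and every nonempty open subset of $(0,T)\times\R^3$ contains the support of some term. Choose $\beta_l\uparrow\beta_\gamma$ with $\beta_1>-1$, and with $\beta_1>0$ if $\gamma<-1$.

Let $f_0=\mu$. Given $f_{l-1}$, apply both lemmas with $\bar f=f_{l-1}$, $\beta=\beta_l$, $\chi=\chi^l$ and $R=R_l\ge l$. Denote the new solution by $f_l$ and the test function $E\chi_R$ by $\psi_l$. We take $R_l$ so large that $\lambda R_l\ge1$ and
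\begin{align*}
\|f_l-f_{l-1}\|_k\le2^{-l}\min\Big\{\eps,\ \min_{1\le l'<l}R_{l'}^{-k-7}\|\psi_{l'}\|_{L^1}^{-1}\Big\}.
\end{align*}
Then $\|f_l-\mu\|_k\le\eps$, so the induction continues. The sequence converges in $\|\cdot\|_k$ to some $f\ge0$, and
\begin{align}
\label{eq:lower}
\Big|\iiint f\psi_l\Big|\ge\tfrac12R_l^{-k-7}\qquad\text{for all }l\ge1 .
\end{align}
By \eqref{eq:eps0} and Proposition \ref{prop:known}(b), $f$ is a classical solution for $t>0$. Its initial datum is a locally finite sum of smooth functions. If $\gamma<-1$, all the frequencies $\lambda$ are integers, so $f$ is $2\pi$-periodic.

Let $D=\partial_t^j\partial_{x_1}^n$, with $n=0$ unless $\gamma<-1$, and suppose that $Df\in L^1(U\times B_1)$. Fix $\chi$ in our sequence with $\supp\chi\subset U$, and consider the stages $l$ with $\chi^l=\chi$. For smooth $\vartheta$ we have
\begin{align*}
D(E\vartheta)=(-i\lambda R)^j(i\lambda)^nE\,(1+P)\vartheta ,
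\end{align*}
where $P$ is a differential operator with constant coefficients of size $O(R^{-\theta})$. Here we can take $\theta=\beta_1$ if $\gamma<-1$, and $\theta=1+\beta_1$ otherwise.

The functions $\chi_R$ are bounded in every $C^N$, uniformly in $l$. For $\vartheta=\sum_{\nu<N}(-P)^\nu\chi_R$ we have $(1+P)\vartheta=\chi_R+O(R^{-N\theta})$, and hence
\begin{align*}
\Big|\iiint f\psi_l\Big|\le C_N\big(R_l^{-(1+\beta_l)j-\beta_ln}+R_l^{-N\theta}\big).
\end{align*}
Take $N\theta>k+7$ and let $l\to\infty$. Comparison with \eqref{eq:lower} gives $(1+\beta_\gamma)j+\beta_\gamma n\le k+7$, which proves (i) and (ii).
\end{proof}

\begin{remark*}
The same proof can be run with a fixed $\beta\in(-1,\beta_\gamma)$, $\beta\le0$. Then $\lambda\le1$, so \textit{every} derivative of the initial datum is $O(\vv^{-k})$. Still, $\partial_t^jf\notin L^1(U\times B_1)$ for $(1+\beta)j>k+7$. Thus smoothness is lost even for such data.
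\end{remark*}

Theorem \ref{thm:sharp} is proved by a bootstrap in which each step gains regularity at exactly the price suggested by the beams.

\subsection{Outline}
Section \ref{sec:prelim} contains the results that we quote and some bounds on the coefficients. Lemmas \ref{lemma:beam} and \ref{lemma:response} are proved in Sections \ref{sec:beam} and \ref{sec:response}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}
\label{sec:prelim}

We use two known facts. The first combines the local existence, uniqueness, smoothing and continuation theorems of \cite{HST19}. The second is the finite-order regularity estimate of \cite{HST20}, which rests on \cite{GIMV19,HS20}.

\begin{proposition}
\label{prop:known}
Let $\gamma\in[-3,0)$.
\begin{itemize}
\item[(a)] For every admissible initial datum there are $T_*\in(0,\infty]$ and a solution, with the same periods as the datum, that is regular on $[0,T]$ for all $T<T_*$. If $T_*<\infty$, then $\sup_{t<T_*}\|f(t)\|_8=\infty$.
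\item[(b)] There is $k_0=k_0(\gamma)\ge8$ with the following property. Let $f$ be a regular solution on $[0,T]$ with $\|f\|_{k_0}\le M$ and $\int f\d v\ge m_0>0$, and let $t_0>0$. Then all derivatives of $f$ of order at most $9$ are bounded by $C\vv^{-6}$ for $t\ge t_0$, where $C=C(\gamma,M,m_0,t_0,T)$.
\end{itemize}
\end{proposition}

Integration by parts gives
\begin{align}
\label{eq:weak}
\int Q(g,h)\psi\d v=\int h\,\big(a[g]:\nabla^2\psi+2b[g]\cdot\nabla\psi\big)\d v .
\end{align}
The anisotropy of the diffusion is described by the matrix
\begin{align*}
A(v)=\vv^\gamma\big(\vv^2I-v\otimes v\big),\qquad |e|_A^2:=Ae\cdot\bar e=\vv^\gamma\big(|e|^2+|v\wedge e|^2\big).
\end{align*}
The following bounds are standard, and we include the short proof.

\begin{lemma}
\label{lemma:coeff}
For every $g=g(v)$ and all vectors $e,e'$,
\begin{gather*}
|a[g]e\cdot e'|\lesssim\|\vv^4g\|_{L^2}|e|_A|e'|_A\lesssim\|g\|_6|e|_A|e'|_A,\\
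|b[g]|\lesssim\|g\|_6\vv^{\gamma+1},\qquad|c[g]|\lesssim\|g\|_6\vv^\gamma .
\end{gather*}
If $g\ge0$, $\|g\|_6\le M$ and $\int g\ge m_0>0$, then $a[g]\gtrsim A$, with a constant depending on $M$ and $m_0$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, we may assume in the first bound that $g\ge0$ and that $e=e'$ is real. Note that $a(v-w)e\cdot e=|v-w|^\gamma|(v-w)\wedge e|^2$.

Where $|v-w|\ge\vv/2$, this is at most $C\langle w\rangle^2|e|_A^2$, and $\int\langle w\rangle^2g\lesssim\|\vv^4g\|_{L^2}$. Where $|v-w|\le\vv/2$, it is at most $|v-w|^{\gamma+2}|e|^2$, and $\langle w\rangle\ge\vv/2$. This region therefore contributes at most $C\vv^{\gamma-1/2}\|\vv^4g\|_{L^2}|e|^2$. The bounds for $b[g]$ and $c[g]$ follow from the same splitting.

For the lower bound, choose $\rho=\rho(M,m_0)$ with $\int_{B_\rho}g\ge m_0/2$. For $w\in B_\rho$ we have $|v-w|^\gamma\gtrsim\vv^\gamma$. Since $g\le M$, half of this mass lies outside a cylinder of fixed radius around the line $v+\R e$. Hence $\int_{B_\rho}g|(v-w)\wedge e|^2\d w\gtrsim|e|^2$. It remains to use $|v\wedge e|\le|(v-w)\wedge e|+\rho|e|$.
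\end{proof}

\section{Proof of Lemma \ref{lemma:beam}}
\label{sec:beam}

The proof is a barrier argument. In this section and the next, constants may depend on $\bar f$, $k$, $T$, $\beta$ and $\chi$, but not on $R$.

\begin{proof}[Proof of Lemma \ref{lemma:beam}]
Since $\beta>-1$, the region $\{|y|\le2\}$ lies within distance $o(R)$ of $Re_1$. Its volume is comparable to $R\lambda^{-2}$. Also $\|g\|_k\lesssim1/R$ and $S\lesssim1/R$, so the last assertion of the lemma follows from \eqref{eq:barrier-bound}.

Let $f$ be the solution given by Proposition \ref{prop:known}(a). We work on an interval $[0,T']$, with $T'\le T$ and $T'<T_*$, on which $\|f\|_8\le\|\mu\|_8+2$. We will prove \eqref{eq:barrier-bound} there with a constant independent of $T'$. For large $R$ this improves the assumed bound to $\|f\|_8\le\|\mu\|_8+3/2$. Continuity in $t$ and the continuation criterion then give $T_*>T$ and allow $T'=T$.

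The function $h=f-\bar f-g$ vanishes at $t=0$ and solves
\begin{align}
\label{eq:h}
\cT h=Q(f,h)+Q(f,g)+Q(g,\bar f)+Q(h,\bar f).
\end{align}

\textit{Step 1: the action of $f$ on the beam.} On $\{|y|\le2\}$ we have $v_2^2+v_3^2\lesssim R/\lambda$. By Lemma \ref{lemma:coeff},
\begin{align*}
\lambda^2a_{11}[f]\lesssim\lambda^2R^\gamma+\lambda R^{\gamma+1},\qquad\frac{\lambda}{R}\big(a_{22}[f]+a_{33}[f]\big)\lesssim\lambda R^{\gamma+1},\qquad c[f]\lesssim R^\gamma .
\end{align*}
Each right-hand side is $O(R^{-\delta})$. Since $a[f]$ is nonnegative definite, every $u\in C^2$ satisfies
\begin{align}
\label{eq:slow-rate}
|Q(f,u)|\lesssim R^{-\delta}\big(|\nabla_y^2u|+|u|\big)\qquad\text{on }\{|y|\le2\}.
\end{align}
The phase in \eqref{eq:beam} equals $\lambda(x_1-Rt)-ty_1/T$. Thus $|\nabla_y^2g|+|g|\lesssim\eta$, and
\begin{align}
\label{eq:Qfg}
|Q(f,g)|\lesssim R^{-\delta}\eta\,\1_{\{|y|\le1\}} .
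\end{align}

\textit{Step 2: the action of the beam on $\bar f$.} We claim that
\begin{align}
\label{eq:source}
|u|\le\eta\,\1_{\{|y|\le2\}}+S\vv^{-k}\quad\text{implies}\quad|Q(u,\bar f)|\lesssim S\vv^{-k}.
\end{align}
By linearity we may treat the two summands separately. For $|u|\le S\vv^{-k}$, the claim follows from Lemma \ref{lemma:coeff} and the rapid decay of $\bar f$ and $\nabla_v^2\bar f$.

Now let $|u|\le\eta\1_{\{|y|\le2\}}$. If $|v|\le R/2$, then $v$ has distance comparable to $R$ from $\supp u$, so that
\begin{align*}
|a[u]|+|c[u]|\lesssim\eta R\lambda^{-2}R^{\gamma+2}=S .
\end{align*}
If $|v|\ge R/2$, we use $|a[u]|+|c[u]|\lesssim\vv^2$ and the rapid decay of $\bar f$, noting that $S$ is bounded below by a power of $R$. This proves \eqref{eq:source}.

\textit{Step 3: the barrier.} Fix an integer $N\ge3$ with $\delta N\ge2(k+3)$. Let $Y=(4-|y|^2)_+$ and
\begin{align*}
\Phi=R^{-\delta}\eta\,Y^N+S\vv^{-k}.
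\end{align*}
Distinguishing whether or not $Y^2\ge R^{-\delta}$, we see that $R^{-\delta}Y^{N-2}\le Y^N+R^{-\delta N/2}$. Moreover, $S/\eta=R^{\gamma+3}\lambda^{-2}\ge R^{-3}$, so $\eta R^{-\delta N/2}\le SR^{-k}$. Hence \eqref{eq:slow-rate} gives $|Q(f,R^{-\delta}\eta Y^N)|\lesssim\Phi$. Lemma \ref{lemma:coeff} gives $|Q(f,\vv^{-k})|\lesssim\vv^{-k}$. Together with \eqref{eq:Qfg} and \eqref{eq:source}, this yields a constant $C_1$ such that
\begin{align*}
|Q(f,\Phi)|+|Q(f,g)|+|Q(g,\bar f)|+|Q(u,\bar f)|\le C_1\Phi\qquad\text{whenever }|u|\le\Phi .
\end{align*}

Let $K=C_1+1$. We claim that $|h|<e^{Kt}\Phi$. Suppose not. Since $h$ is periodic in $x$, rapidly decaying in $v$, and zero initially, there are a first time $t>0$, a point $(x,v)$ and a sign for which $\pm h=e^{Kt}\Phi$. At this point,
\begin{align*}
\cT(\pm h)\ge Ke^{Kt}\Phi\qquad\text{and}\qquad Q(f,\pm h)\le e^{Kt}Q(f,\Phi).
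\end{align*}
Also $|e^{-Kt}h|\le\Phi$ everywhere at this time. Then \eqref{eq:h} gives $Ke^{Kt}\Phi\le C_1e^{Kt}\Phi$, a contradiction. This proves \eqref{eq:barrier-bound}.
\end{proof}

\section{Proof of Lemma \ref{lemma:response}}
\label{sec:response}

We test the equation against a wave that travels with the beam. The beam is resonant with this wave, whereas slow particles are not.

\begin{proof}[Proof of Lemma \ref{lemma:response}]
Let $d=f-\bar f=g+h$, so that $\cT d=Q(f,d)+Q(d,\bar f)$. Since $\cT(E\chi\varphi)=\lambda R\,E\chi_R$, we have
\begin{align*}
I:=-\lambda R\iiint d\,E\chi_R=\iint E\chi\int\big(Q(f,d)+Q(d,\bar f)\big)\varphi\d v\d x\d t .
\end{align*}

\textit{Step 1: reduction to a velocity average.} On $B_1$ we have $|d|=|h|\lesssim S$, and $\|d\|_6\lesssim1/R$. By \eqref{eq:weak} and Lemma \ref{lemma:coeff}, replacing $Q(f,d)$ by $Q(\bar f,d)$ changes $I$ by $O(S/R)$. Therefore
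\begin{align}
\label{eq:I}
I=\iiint E\chi\,(g+h)\,\Theta+o(S)\qquad\text{as }R\to\infty,
\end{align}
where
\begin{align*}
\Theta=a[\bar f]:\nabla^2\varphi+2b[\bar f]\cdot\nabla\varphi+\sum_{i,j=1}^3a_{ij}\big[\varphi\,\partial_{v_i}\partial_{v_j}\bar f\big]+c[\varphi\bar f].
\end{align*}
The function $\Theta(t,x,v)$ is smooth, does not depend on $R$, and satisfies $|\Theta|\lesssim\vv^{\gamma+2}$.

\textit{Step 2: the contribution of $g$.} For $v\in\supp g$ and $w\in B_1$ we have $a(v-w)=R^{\gamma+2}(\operatorname{diag}(0,1,1)+o(1))$. Hence, uniformly on $\supp g$,
\begin{align*}
\Theta=R^{\gamma+2}\big(q(t,x)+o(1)\big),\qquad q:=\int\bar f\,\Delta_\perp\varphi\d v\le-1,
\end{align*}
by \eqref{eq:eps0}. Furthermore,
\begin{align*}
Eg=\eta\,\Gamma(y)\Big(\tfrac12e^{ity_1/T}+e^{i\lambda(x_1-Rt)}+\tfrac12e^{i\lambda(2x_1-(R+v_1)t)}\Big).
\end{align*}
The last two exponentials have time frequency comparable to $\lambda R\to\infty$. After an integration by parts in $t$ against the smooth function $\chi q$, they contribute $O(S/(\lambda R))$. The first term in the parentheses has real part at least $1/4$ on $\supp\Gamma$. Since $\eta R^{\gamma+2}\int\Gamma(y)\d v$ is a fixed positive multiple of $S$, there is $c_1>0$ such that, for large $R$,
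\begin{align}
\label{eq:main-term}
\re\iiint E\chi\,g\,\Theta\le-c_1S .
\end{align}

\textit{Step 3: the contribution of $h$.} Let $\rho\ge1$, and let $0\le\zeta\le1$ be a smooth function of $v$ that equals $1$ on $B_\rho$ and is supported in $B_{2\rho}$. By \eqref{eq:barrier-bound} and $k\ge8$,
\begin{align}
\label{eq:fast-error}
\Big|\iiint E\chi\,h\,\Theta\,(1-\zeta)\Big|\le C\big(R^{-\delta}+\rho^{-1}\big)S,
\end{align}
with $C$ independent of $\rho$.

Now fix $\rho$, and let $R$ be so large that $R\ge4\rho$ and $B_{2\rho}$ does not meet $\{|y|\le2\}$. The function
\begin{align*}
\psi=\frac{E\chi\,\Theta\,\zeta}{i\lambda(v_1-R)}
\end{align*}
and its first two derivatives in $v$ are $O(1/(\lambda R))$. Moreover, $\cT\psi=E\chi\Theta\zeta+O(1/(\lambda R))$. On the support of $\psi$ we have $|h|\lesssim S$ and
\begin{align*}
\cT h=Q(f,h)+Q(d,\bar f),\qquad|Q(d,\bar f)|\lesssim S,
\end{align*}
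where the last bound follows from \eqref{eq:source}. Testing this equation with $\psi$ and using \eqref{eq:weak} for the term $Q(f,h)$, we obtain
\begin{align}
\label{eq:slow-error}
\Big|\iiint E\chi\,h\,\Theta\,\zeta\Big|\le\frac{C_\rho S}{\lambda R}.
\end{align}

\textit{Step 4: conclusion.} We choose first $\rho$ and then $R$ large. By \eqref{eq:I}--\eqref{eq:slow-error} we get $|I|\ge c_1S/2$. Since $\gamma\ge-3$ and $\lambda\le R^{3/2}$,
\begin{align*}
\Big|\iiint d\,E\chi_R\Big|\ge\frac{c_1S}{2\lambda R}=\frac{c_1}{2}R^{\gamma+1-k}\lambda^{-3}\ge\frac{c_1}{2}R^{-k-13/2}.
\end{align*}
Finally, $\bar f$ is smooth and $\lambda R\ge R^{1+\beta}/2$. Repeated integration by parts in $t$ shows that $\iiint\bar fE\chi_R$ decays faster than every power of $R$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
\label{sec:sharp}

In this section $\gamma\in[-3,-2]$, and we abbreviate $\omega=\beta_\gamma=|\gamma|/2\in[1,3/2]$. The restriction on $\gamma$ enters through the inequalities
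\begin{align}
\label{eq:very-soft}
\vv^{\gamma+1}\le\vv^{\gamma/2},\qquad A\le I .
\end{align}
For $m\ge0$ and complex-valued $u=u(v)$ we set
\begin{align*}
\|u\|_{H_m}=\|\vv^mu\|_{L^2},\qquad\|u\|_{V_m}^2=\int\vv^{2m}\big(|\nabla u|_A^2+|u|^2\big)\d v .
\end{align*}
We denote by $\langle\cdot,\cdot\rangle_m$ the inner product of $H_m$, and by $V_m'$ the dual of $V_m$ with respect to it. Since $|\nabla\vv^m|\lesssim\vv^m$, the weight may be placed inside or outside the gradient. Constants may depend on $m$.

\begin{lemma}
\label{lemma:bilinear}
We have $\|Q(g,h)\|_{V_m'}\lesssim\|g\|_{H_4}\|h\|_{V_m}$. If $F\ge0$, $\|F\|_6\le M$ and $\int F\ge m_0>0$, then for some $c_2>0$
\begin{align*}
\re\langle Q(F,u),u\rangle_m\le-c_2\|u\|_{V_m}^2+C\|u\|_{H_m}^2 .
\end{align*}
\end{lemma}

\begin{proof}
We start from
\begin{align*}
\langle Q(g,h),u\rangle_m=-\int\big(a[g]\nabla h-b[g]h\big)\cdot\nabla\big(\vv^{2m}\bar u\big)\d v .
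\end{align*}
The term with $a[g]$ is controlled by Lemma \ref{lemma:coeff}. Splitting the convolution at $|v-w|=\vv/2$ and using \eqref{eq:very-soft}, we find
\begin{align*}
|b[g]|\lesssim\vv^{\gamma/2}\|g\|_{H_4}+\vv^{\gamma-1}G,\qquad G=|\cdot|^{-2}*\big(\vv^4|g|\big).
\end{align*}
The Hardy--Littlewood--Sobolev inequality gives $\|G\|_{L^6}\lesssim\|g\|_{H_4}$. The Sobolev inequality gives $\|\vv^{m+\gamma/2}h\|_{L^3}\lesssim\|h\|_{V_m}$. Since $\vv^{\gamma/2}|\nabla u|\le|\nabla u|_A$, the first claim follows from H\"older's inequality. The second follows from $a[F]\approx A$, the bound $|b[F]|\lesssim\vv^{\gamma/2}$, and Young's inequality.
\end{proof}

For $(\tau,\xi)\in\R\times\Z^3$ define
\begin{align*}
\Lambda(\tau,\xi)=1+|\tau|^{1/(1+\omega)}+|\xi|^{1/\omega}.
\end{align*}
The next lemma trades one power of $\vv$ for one power of $\Lambda$. It is a variant of the hypoelliptic estimates of \cite{Bou02,HP11}, with the right-hand side in the dual of the energy space.

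\begin{lemma}
\label{lemma:hypo}
Let $p(v)=\tau+v\cdot\xi$ and $m\ge1$. For every Schwartz function $u$, uniformly in $(\tau,\xi)$,
\begin{align*}
\Lambda(\tau,\xi)^{1/3}\|u\|_{H_{m-1/3}}\lesssim\mathcal N:=\|u\|_{V_m}+\|pu\|_{V_m'} .
\end{align*}
\end{lemma}

\begin{proof}
Let $W=\vv^mu$, and set
\begin{align*}
\kappa=1+|\xi|_A,\qquad r=\kappa^{2/3},\qquad s=(p^2+r^2)^{1/2},\qquad\phi=p/s,\qquad X=A\xi/\kappa .
\end{align*}
Since the gradient of $|v\wedge\xi|^2$ is bounded by $|\xi|^2+|v\wedge\xi|^2$, we have $|\nabla\kappa|\lesssim\kappa$. Hence
\begin{align*}
\nabla\phi=r^2s^{-3}\xi+O(1),\qquad|\nabla\phi|_A\lesssim\kappa^{1/3}.
\end{align*}
Pairing $pu$ with $\phi u$, we obtain
\begin{align}
\label{eq:hypo1}
\int\frac{p^2}{s}|W|^2\le\|pu\|_{V_m'}\|\phi u\|_{V_m}\lesssim\mathcal N^2+\mathcal N\|\kappa^{1/3}W\|_{L^2}.
\end{align}

By \eqref{eq:very-soft} we have $|X|\le1$ and $|\dv(A\xi)|\lesssim\vv^{\gamma+1}|\xi|\le\kappa$, so $|\dv X|\lesssim1$. Also $X\cdot\xi=\kappa+O(1)$ and $|X\cdot\nabla W|\le|\nabla W|_A$. Since $\kappa^{4/3}=r^2$, it follows that
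\begin{align*}
\dv\big(\kappa^{1/3}\phi X\big)=r^4s^{-3}+O(\kappa^{1/3}).
\end{align*}
We multiply by $|W|^2$ and integrate by parts to get
\begin{align}
\label{eq:hypo2}
\int\frac{r^4}{s^3}|W|^2\lesssim\mathcal N\|\kappa^{1/3}W\|_{L^2}.
\end{align}
Now $p^2/s+r^4/s^3\ge s/4$ and $\kappa^{2/3}\le s$. Adding \eqref{eq:hypo1} and \eqref{eq:hypo2} therefore gives $\int s|W|^2\lesssim\mathcal N^2$.

Finally, $\vv^{-\omega}|\xi|\le\kappa$ and $\vv^{-1-\omega}|\tau|\le|p|+\kappa$. As $\omega\ge1$ and $\kappa\ge1$, this implies $\Lambda/\vv\lesssim|p|+\kappa$. Hence $(\Lambda/\vv)^{2/3}\lesssim s$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We regard $\Lambda$ as a Fourier multiplier in $(t,x)\in\R\times\T^3$, and write $\zeta=(\tau,\xi)$. For a space $Z$ of functions of $v$, we write $L^2Z$ for $L^2(\R\times\T^3;Z)$. The norm $L^1Z$ is taken with respect to $\zeta$.

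Let $\ell\in\{0,\frac13,\frac23,\dots\}$ with $\ell\le k-6$, and put $m=m_\ell=k-2-\ell\ge4$. We prove by induction on $\ell$ that, for every $\chi\in C_c^\infty((0,T))$,
\begin{align}
\label{eq:induction}
\|\Lambda^\ell(\chi f)\|_{L^2V_m}+\|\cT\Lambda^\ell(\chi f)\|_{L^2V_m'}\le C .
\end{align}
Here and below $C$ depends only on $\gamma,k,M,m_0,T$ and the cutoff functions. This implies the theorem, because $|\tau|^j|\xi|^{|\alpha|}\le\Lambda^{(1+\omega)j+\omega|\alpha|}$.

\textit{Step 1: gain of regularity.} For every $\chi\in C_c^\infty((0,T))$ we have
\begin{align}
\label{eq:gain}
\|\Lambda^\ell(\chi f)\|_{L^2H_m}\le C .
\end{align}
For $\ell=0$ this follows from $\|f\|_k\le M$. For $\ell>0$ it follows from \eqref{eq:induction} at level $\ell-\frac13$, by applying Lemma \ref{lemma:hypo} at each frequency $\zeta$.

\textit{Step 2: energy estimate.} Choose $\tilde\chi\in C_c^\infty((0,T))$ with $0\le\tilde\chi\le1$ and $\tilde\chi=1$ on $\supp\chi$. Put $u=\chi f$, $G=\tilde\chi(f-\mu)$ and $F=\mu+G$. Then $F$ satisfies the hypotheses of Lemma \ref{lemma:bilinear}, uniformly in $(t,x)\in\R\times\T^3$, and $\cT u=Q(F,u)+\chi'f$. Since $Q(\mu,\cdot)$ commutes with $\Lambda$,
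\begin{align*}
\cT\Lambda^\ell u=Q(F,\Lambda^\ell u)+\Lambda^\ell(\chi'f)+\mathcal C,\qquad\mathcal C=\Lambda^\ell Q(G,u)-Q(G,\Lambda^\ell u).
\end{align*}
We pair this equation with $\Lambda^\ell u$ in $L^2H_m$, where $\cT$ is skew-symmetric. Lemma \ref{lemma:bilinear} and \eqref{eq:gain} give
\begin{align*}
\|\Lambda^\ell u\|_{L^2V_m}\le C\big(1+\|\mathcal C\|_{L^2V_m'}\big).
\end{align*}
By the equation and Lemma \ref{lemma:bilinear}, $\|\cT\Lambda^\ell u\|_{L^2V_m'}$ obeys the same bound. It remains to estimate $\mathcal C$, which vanishes if $\ell=0$.

\textit{Step 3: the commutator.} Since $\omega\ge1$, we have $|\Lambda(\zeta)-\Lambda(\zeta')|\le\Lambda(\zeta-\zeta')$. Thus
\begin{align*}
|\Lambda(\zeta)^\ell-\Lambda(\zeta')^\ell|\lesssim\Lambda(\zeta-\zeta')\Lambda(\zeta')^{(\ell-1)_+}+\Lambda(\zeta-\zeta')^\ell .
\end{align*}
By Lemma \ref{lemma:bilinear} and Young's convolution inequality,
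\begin{align*}
\|\mathcal C\|_{L^2V_m'}\lesssim\|\Lambda\hat G\|_{L^1H_4}\|\Lambda^{(\ell-1)_+}u\|_{L^2V_m}+
\begin{cases}
\|\Lambda^5\hat G\|_{L^1H_4}\|u\|_{L^2V_m}&\text{if }\ell\le5,\\[2pt]
\|\Lambda^\ell G\|_{L^2H_4}\|\hat u\|_{L^1V_m}&\text{if }\ell>5 .
\end{cases}
\end{align*}
The set $\{\Lambda\le\rho\}$ has measure $O(\rho^{1+4\omega})$, and $1+4\omega\le7$. Hence $\Lambda^{-4}\in L^2(\R\times\Z^3)$, which gives
\begin{align*}
\|\Lambda^5\hat G\|_{L^1H_4}\lesssim\|\Lambda^9G\|_{L^2H_4},\qquad\|\hat u\|_{L^1V_m}\lesssim\|\Lambda^4u\|_{L^2V_m}.
\end{align*}
The norm $\|\Lambda^9G\|_{L^2H_4}$ is bounded by Proposition \ref{prop:known}(b), because $\Lambda\lesssim1+|\zeta|$. The norm $\|\Lambda^\ell G\|_{L^2H_4}$ is bounded by \eqref{eq:gain}. All the norms of $u$ that occur are bounded by \eqref{eq:induction} at lower levels, where the weight is larger. Therefore $\|\mathcal C\|_{L^2V_m'}\le C$, which completes the induction.
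\end{proof}

\end{document}
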